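\documentclass{pos}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{All-order infrared solution of the Hamiltonian approach\\to Yang--Mills theory in Coulomb gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\ShortTitle{All-order infrared solution in Coulomb gauge}

\abstract{The confining solution of the Hamiltonian approach in Coulomb gauge, with gluon energy $\omega(k)\sim1/k$ and ghost form factor $d(k)\sim1/k$, was obtained with a bare ghost-gluon vertex. We prove that it solves the infrared Dyson--Schwinger equations to all orders of the skeleton expansion. A hidden conformal symmetry forces every vertex graph to be a constant multiple of the bare vertex, for all momentum configurations. The ghost and gluon equations then reduce to one algebraic equation for the infrared coupling, and the exponents receive no corrections. The triangle contributions to the vertex are calculated in closed form.}

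\begin{document}

We study the infrared limit of the vacuum of $SU(N)$ Yang--Mills theory in Coulomb gauge. Expectation values are integrals over transverse fields with the weight $J|\psi|^2$, where $\psi$ is the vacuum wave functional and $J=\mathrm{Det}(-\hat D\cdot\partial)$. The static gluon and ghost propagators are
\be
\langle A_i^aA_j^b\rangle=\delta^{ab}t_{ij}(k)D(k),\quad D=\frac1{2\omega},\qquad
\langle(-\hat D\cdot\partial)^{-1}\rangle=G(k)=\frac{d(k)}{k^2},
\ee
with $t_{ij}$ the transverse projector. Reinhardt et al.\ \cite{Rei}, following Refs.\ \cite{FR,ERS}, minimise the energy for $\psi=J^{-1/2}\exp(-\frac12\int A\omega A)$ and impose the horizon condition $d^{-1}(0)=0$. Their solution behaves for $k\to0$ as
\be\label{ir}
G(k)=\frac a{k^3},\qquad D(k)=b\,k ,
\ee
with constants $a,b>0$. These exponents give the infrared part of Gribov's formula for $\omega$, a dielectric function $d^{-1}(k)\propto k$, and a linearly rising Coulomb potential in the factorised form $g^2d^2(k)/k^2$.

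Eq.\ (\ref{ir}) was derived with a bare ghost-gluon vertex. The full transverse vertex is the bare one times a single function $F(p,q)$ of the two incoming ghost momenta. The infrared equations read
\begin{align}
d^{-1}(p)&=\Sigma(0)-\Sigma(p),\quad
\Sigma(p)=g^2N\!\int\!\frac{d^3k}{(2\pi)^3}\,[1-(\hat p\cdot\hat k)^2]\,D(k)\,G(p-k)\,F(p,k-p),\label{gh}\\
D^{-1}(k)&=\frac{g^2N}2\int\!\frac{d^3\ell}{(2\pi)^3}\,\ell^2[1-(\hat k\cdot\hat\ell)^2]\,G(\ell)\,G(k-\ell)\,F(\ell,k-\ell),\label{gl}
\end{align}
with the subtraction in (\ref{gh}) made under the integral. They are closed by the skeleton expansion $F=1+\sum_\gamma F_\gamma$. Here $\gamma$ runs over the one-particle irreducible vertex graphs without self-energy insertions, built from bare ghost-gluon vertices and dressed propagators.

These equations cover two cases. For the Gaussian ansatz, (\ref{gl}) is the infrared gap equation of Ref.\ \cite{FR}, which equates $\omega$ to the curvature, with the curvature now evaluated to all orders. Only graphs without closed ghost loops occur. For $\psi=1$, which is annihilated by the kinetic and Coulomb terms of the Hamiltonian and describes the ghost-dominated infrared limit \cite{Zw04,SLR}, eqs.\ (\ref{gh}) and (\ref{gl}) are the untruncated Dyson--Schwinger equations. Then all graphs occur, including those with induced multi-gluon vertices.

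Power counting to all orders fixes the sum rule between the two exponents, but not their values \cite{AFL,FP}. For $F=1$ there are two solutions, eq.\ (\ref{ir}) and $d\sim k^{-0.796}$ \cite{Zw02,SLR}. A constant $F$ does not change them \cite{SLR}, whereas a dependence on the angles or on the ratios of the momenta in general does \cite{LvS,HMS}. This has been an uncontrolled uncertainty of the approach \cite{Zw04}. The vertex has been computed numerically from one-loop truncations of its equation \cite{CR,HCR}. The closest analytic result is that of Schleifenbaum, Leder and Reinhardt \cite{SLR}, who found that for (\ref{ir}) the two triangle diagrams cancel at zero gluon momentum. The exponents (\ref{ir}) also appear in renormalisation group studies of the massive Curci--Ferrari model \cite{Web}. There they hold to all orders if one assumes a fixed point at finite, non-zero mass and coupling \cite{RSTW}. That argument does not determine the vertex.

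We show that the vertex can be determined graph by graph. \emph{For the propagators (\ref{ir}), every skeleton graph $\gamma$ with $n$ internal gluon lines converges absolutely when the three external momenta are non-zero, and}
\be\label{main}
F_\gamma(p,q)=z_\gamma\,x^n,\qquad x=\frac{g^2Na^2b}{4\pi^2},
\ee
\emph{where the number $z_\gamma$ is independent of the momenta.} Scale invariance alone would allow an arbitrary function of the angle between $p$ and $q$ and of $|p|/|q|$.

Let us first draw the consequence. By (\ref{main}) the vertex is a constant, $F=Z(x)=1+\sum_\gamma z_\gamma x^n$. For the angle $\theta$ between $p$ and $\ell$ one has $\int d\Omega\,\sin^2\theta/|p-\ell|^3=8\pi/[3\max(|p|,|\ell|)^3]$. Eqs.\ (\ref{gh}) and (\ref{gl}) therefore become
\be
\frac pa=Z\,\frac{g^2Nab}{4\pi^2}\,p,\qquad \frac1{bk}=Z\,\frac{g^2Na^2}{4\pi^2}\,\frac1k .
\ee
Both are the same condition,
\be\label{cond}
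x\,Z(x)=1 .
\ee
For general exponents the two equations differ, and their compatibility is what fixes the exponent. At (\ref{ir}) they coincide whichever set of graphs is kept. If we count the order by a factor $h^n$ in (\ref{main}), eq.\ (\ref{cond}) has a unique formal power series solution $x=1+O(h)$. Hence \emph{$\omega\sim1/k$ and $d\sim1/k$ solve the infrared equations to all orders in $h$, and vertex corrections change only the coupling $x$.} The same holds in three-dimensional Landau gauge, which has the same infrared equations.

The proof of (\ref{main}) has three steps: a convergence bound, a conformal Ward identity, and the solution of this identity. The use of conformal symmetry in skeleton expansions goes back to Refs.\ \cite{Pol,Mig}, and Ward identities in momentum space are treated in Ref.\ \cite{BMS}. The new point is that the solution (\ref{ir}) has this symmetry, and not only scale invariance.

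To make the symmetry visible we write $A=\nabla\times W$. Up to a sign the interaction is
\be\label{vertex}
gf^{abc}\int W^a\wedge d\bar c^{\,b}\wedge dc^c ,
\ee
where $W$ is regarded as a one-form and $d$ is here the exterior derivative. This expression contains no metric, and it is unchanged when an exact form is added to $W$. We may thus use the propagator $\langle W_iW_j\rangle=\delta_{ij}\,b/k$. In momentum space the vertex is $p\times q$.

The colour factor of a graph is a multiple of $f^{abc}$, since charge conjugation excludes $d^{abc}$. A graph with $n$ gluon lines has $2n$ ghost lines and $2n+1$ vertices, which accounts for $x^n$ in (\ref{main}). Since the number of vertices is odd, the momentum integral is an axial vector. Reflection in the plane of $p$ and $q$ shows that it has the form
\be
Y(p,q)=(p\times q)\,F_\gamma(p,q).
\ee

The first step is power counting \cite{Wei}, combined with the factorisation of ghost momenta \cite{Tay}. At a vertex with gluon momentum $k$ we have $|p\times q|\le|k|\min(|p|,|q|)$. The integrand of $Y$ is thus bounded by a constant times
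\be
I=\prod_{\rm gluon\ lines}|\ell|\ \prod_{\rm ghost\ lines}|\ell|^{-3}\prod_{\rm vertices}\min(|p|,|q|).
\ee
We need the somewhat stronger statement
\be\label{conv}
\int I\,\Big(1+\sum_\ell\frac1{|\ell|}\Big)<\infty .
\ee
The integral is over the loop momenta and the sum is over the internal lines. The convergence is uniform when the three external momenta lie in a compact set that excludes zero.

Divide the integration region into cells $2^{j_\ell}\le|\ell|<2^{j_\ell+1}$, with one integer $j_\ell$ for each internal line. In each cell build a spanning tree by going through the lines in order of decreasing $j_\ell$, and take the momenta of the remaining lines as loop momenta. The cell contributes at most $C\,2^{E}$ to $\int I$, where $E=\sum_\ell w_\ell j_\ell$. The weight $w_\ell$ is $1$ for a gluon and $-3$ for a ghost, plus $3$ if $\ell$ is not in the tree, plus the number of vertices at which $\ell$ is the softer ghost leg. Call a line hard at level $i$ if $j_\ell\ge i$, and soft otherwise; external legs are assigned $j=0$. Then
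\be\label{levels}
E=\sum_{i\ge1}\ \sum_{\ell\ \rm hard}w_\ell-\sum_{i\le0}\ \sum_{\ell\ \rm soft}w_\ell ,
\ee
where the inner sums run over internal lines.

All but a bounded number of levels are so far from $0$ and from all $j_\ell$ that each hard momentum exceeds the sum of all soft ones. The other levels change $E$ by a bounded amount and can be ignored. By momentum conservation no vertex then has exactly one hard leg.

Consider a connected component of the hard lines with $V$ vertices, $I_A$ gluon and $I_c$ ghost lines, and $E_A$ soft gluon and $E_c$ soft ghost legs. For $i\ge1$ its weights add up to
\be
3(I_A+I_c-V+1)+I_A-3I_c+(V-E_c)=3-2E_A-E_c ,
\ee
because $V=2I_A+E_A$. In a skeleton graph at least three legs leave any set of vertices, and $E_c$ is even. Therefore $2E_A+E_c\ge4$, and each level $1\le i\le j_{\max}$ lowers $E$ by at least $1$.

For $i\le0$, momentum conservation puts all three external legs on one component $H_0$. We count a vertex without hard legs as a component of its own. The tree contains one soft line for each component other than $H_0$. In the soft sum in (\ref{levels}) a gluon line thus contributes $4$, a ghost line $0$, a vertex with a soft ghost leg $1$, and each component other than $H_0$ contributes $-3$. A vertex without hard legs gives $2+1-3=0$, and we obtain
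\be
\sum_{\ell\ \rm soft}w_\ell=(2E_A+E_c)_{H_0}+\sum_{H\ne H_0}(2E_A+E_c-3)_H ,
\ee
where $H$ runs over the components with at least one line. The last sum is non-negative. If there is any soft line, the first term is at least $2$, since the graph is one-particle irreducible. Altogether
\be
E\le C-\max(j_{\max},0)+2\min(j_{\min},0).
\ee
A factor $1/|\ell|$ costs at most $2^{-j_{\min}}$, and the number of cells with all $|j_\ell|\le m$ grows only as a power of $m$. This proves (\ref{conv}). In particular $Y$ is continuous, also for parallel $p$ and $q$.

In the second step we multiply each propagator by a smooth cutoff $\rho(|\ell|)$. It equals $1$ for $1/\Lambda\le|\ell|\le\Lambda$ and vanishes outside $1/(2\Lambda)\le|\ell|\le2\Lambda$, and $\dot\rho=|\ell|\rho'$ is bounded uniformly in $\Lambda$. We attach external fields $W,u,v$ whose Fourier transforms are smooth and have compact support away from zero. Call the resulting amplitude $T_\rho(W,u,v)$. By (\ref{conv}) it converges for $\Lambda\to\infty$ to
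\be
T(W,u,v)=\int d^3p\,d^3q\;\hat W(-p-q)\cdot Y(p,q)\,\hat u(p)\,\hat v(q).
\ee

Let $\delta$ be the Lie derivative along the special conformal vector field $\xi(y)=2(e\cdot y)y-e\,y^2$, where $e$ is a constant vector. In position space all regularised propagators and external fields are smooth and decrease rapidly. Each vertex (\ref{vertex}) is the integral of a three-form, so the variations of its three legs add up to zero. Summing over the vertices, we find that the variations of the external fields and of the internal lines add up to zero.

For a line between the points $y$ and $y'$, put $r=|y-y'|$ and $s=e\cdot(y+y')$. Then $\delta r=sr$. A ghost line is the form $d_yd_{y'}G_\rho(r)$, where $G_\rho$ is the Fourier transform of $a\rho/\ell^3$. Since $\delta$ commutes with the exterior derivative, and $r\partial_r$ becomes $-3-\ell\partial_\ell$ in momentum space, its variation is given by
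\be\label{vgh}
\delta G_\rho=s\,r\partial_rG_\rho=-s\,G_{\dot\rho}.
\ee
A gluon line is $\phi_\rho(r)\,dy\cdot dy'$, where $\phi_\rho$ is the Fourier transform of $b\rho/\ell$. From $dy\cdot dy'=-\frac12d_yd_{y'}r^2$ we get
\be\label{vgl}
\delta(\phi_\rho\,dy\cdot dy')=s\,(2+r\partial_r)\phi_\rho\;dy\cdot dy'
-\phi_\rho\big[(e\cdot dy)\,d_{y'}r^2+d_yr^2\,(e\cdot dy')\big].
\ee
Each of the last two terms is exact at one end of the line and drops out of the vertex there. The first term equals $-s\,\phi_{\dot\rho}\,dy\cdot dy'$. Only the cutoff contributes in (\ref{vgh}) and (\ref{vgl}). This is where the exponents (\ref{ir}) enter: any other pair of powers would leave a term proportional to $\rho$. We arrive at
\be\label{regward}
T_\rho(\delta W,u,v)+T_\rho(W,\delta u,v)+T_\rho(W,u,\delta v)=\sum_\ell T_\rho^{(\ell)},
\ee
where in $T_\rho^{(\ell)}$ the cutoff on the line $\ell$ is replaced by $\dot\rho$ and the factor $s$ is inserted.

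It remains to exclude an anomaly. Write $s=-i\partial_\tau\exp(i\tau s)|_{\tau=0}$, which injects the momentum $\tau e$ at both ends of $\ell$. We route this momentum to the external gluon along paths that avoid $\ell$, which is possible because the graph is one-particle irreducible. The derivative acts on $\hat W$, on another propagator, or on a vertex. On the propagator of a line $\ell'$ it costs at most $C/|\ell'|$. On a vertex it gives at most a constant times
\be
|p|+|q|\le|k|\min(|p|,|q|)\Big(\frac2{|k|}+\frac1{\min(|p|,|q|)}\Big).
\ee
Thus $T_\rho^{(\ell)}$ is bounded by the integral (\ref{conv}) with an extra factor $C|\dot\rho(|\ell|)|$, integrated over a compact set of external momenta. This factor is bounded and tends to zero pointwise. By dominated convergence the right-hand side of (\ref{regward}) vanishes for $\Lambda\to\infty$, so $T$ is conformally invariant.

In the third step we choose $u$ and $v$ such that $p+q\neq0$ on their supports. Write $T=\int W\cdot{\cal Y}$, where ${\cal Y}(y)=\int e^{i(p+q)\cdot y}\,Y\hat u\hat v$. Since $W$ is arbitrary, invariance means ${\cal Y}[\delta u,v]+{\cal Y}[u,\delta v]=\delta{\cal Y}[u,v]$, with ${\cal Y}$ transforming as a two-form. At $y=0$ both $\xi$ and its first derivatives vanish, and so does the right-hand side. With $\delta u=\xi\cdot\nabla u$ this gives, in the sense of distributions,
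\be\label{ward}
{\cal K}Y=0,\qquad
{\cal K}=\sum_{t=p,q}\Big[2\,t_me_n\frac{\partial^2}{\partial t_m\partial t_n}-(e\cdot t)\,\partial_t^2\Big].
\ee

Take $p$ and $q$ non-collinear and put $\nu=p\times q$. As $\nu$ is linear in each momentum, (\ref{ward}) reads
\be\label{expand}
\nu\,{\cal K}F_\gamma+2\sum_{t=p,q}\Big[\nu\,(e\cdot\partial_tF_\gamma)+(e\cdot\partial_t\nu)(t\cdot\partial_tF_\gamma)
-(e\cdot t)\frac{\partial\nu}{\partial t_m}\frac{\partial F_\gamma}{\partial t_m}\Big]=0 .
\ee
This is linear in $e$, so we may choose $e=\nu$ after differentiating. The components in the plane of $p$ and $q$ then give
\be
(\nu\times q)\;p\cdot\partial_pF_\gamma+(p\times\nu)\;q\cdot\partial_qF_\gamma=0 .
\ee
The two vectors are linearly independent. Hence $F_\gamma$ depends neither on $|p|$ nor on $|q|$, but only on the angle $\theta$ between them.

For such a function $t_m\partial_{t_m}(e\cdot\partial_tF_\gamma)=-e\cdot\partial_tF_\gamma$. The component of (\ref{expand}) along $\nu$, for general $e$, becomes
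\be
\sum_{t=p,q}(e\cdot t)\big[\partial_t^2F_\gamma+2\,\partial_t\ln|\nu|\cdot\partial_tF_\gamma\big]
=\Big(\frac{e\cdot p}{p^2}+\frac{e\cdot q}{q^2}\Big)\big(F_\gamma''+3\cot\theta\,F_\gamma'\big)=0 .
\ee
It follows that $F_\gamma'=C/\sin^3\theta$. If $C\ne0$, then $|Y|$ diverges like $1/\theta$ for $\theta\to0$. This contradicts the continuity of $Y$ found in the first step. So $F_\gamma$ is constant, and (\ref{main}) is proved.

The bound (\ref{conv}) also justifies the use of pure powers inside the graphs. Suppose that the propagators of a theory with an ultraviolet cutoff are bounded by multiples of (\ref{ir}) and approach (\ref{ir}) for $k\to0$. By dominated convergence, $F_\gamma$ then tends to the value (\ref{main}) when all external momenta are scaled to zero.

We now evaluate the two contributions kept in the usual truncation of the vertex equation. In (a) a gluon line spans the external vertex. In (b) the external gluon couples to two gluon lines through a ghost triangle, with both orientations included. Expansion in Legendre polynomials gives, for $|p|=1$ and with the angular integration done first,
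\be\label{ints}
\int\! d^3\ell\;\sin^2\theta\cos\theta\,
\Big\{\frac1{\ell^3|p-\ell|},\ \frac1{\ell^3|p-\ell|^3},\ \frac1{\ell\,|p-\ell|^3}\Big\}
=\Big\{\frac{2\pi}3,\ 2\pi,\ \frac{4\pi}3\Big\}.
\ee
By (\ref{main}) we may go to vanishing gluon momentum $k$. The region in which the two ghost lines next to the external gluon are as soft as $k$ gives a term odd in $k$, which is removed by averaging over $\pm k$. The vertex is then the response of $G^{-1}$ to a constant field $A$ in a Cartan direction. For a ghost of charge $c$ the bare shift of $G^{-1}(p)$ is $cA\cdot p$, so that $\delta G(\ell)=-c\,a^2A\cdot\ell/\ell^6$. When a line splits into two, each carries on average half of the charge.

Inserting $\delta G$ into the one-loop ghost self-energy gives $F_a=\frac12\,4\pi^2x\,(2\pi)^{-3}\,\frac{2\pi}3$, from the first integral in (\ref{ints}). Inserting it into the ghost loop gives $\delta D(k)=c\,(x/2)\,ab\,A\cdot\hat k/k$ for a gluon of charge $c$, from the second integral. With this shift in the ghost self-energy, the third integral yields $F_b=-\frac x4\,4\pi^2x\,(2\pi)^{-3}\,\frac{4\pi}3$. Thus, for all momenta,
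\be\label{tri}
F_a=\frac x6,\qquad F_b=-\frac{x^2}6 .
\ee
As an independent check of (\ref{main}), graph (a) can be evaluated for a vanishing ghost momentum instead. The first integral in (\ref{ints}) is then replaced by one half of the third, and the two values agree.

At $x=1$ the two terms in (\ref{tri}) cancel. The cancellation found in Ref.\ \cite{SLR} at zero gluon momentum therefore holds for every configuration. If all vertices in (a) and (b) are dressed self-consistently, we have $Z=1+xZ^3/6-x^2Z^5/6$. Together with (\ref{cond}) this gives
\be
(Z-1)\,(1+Z^2/6)=0 ,
\ee
whose only real solution is $Z=x=1$. In the normalisation of Ref.\ \cite{ERS} the infrared coupling is $\alpha(0)=16\pi x/(3N)$, so it keeps its value $16\pi/(3N)$ in this truncation. For the Gaussian ansatz graph (b) is absent. The value $F_a=1/6$ at $x=1$ is close to the value $0.174$ obtained from numerical propagators in Ref.\ \cite{CR}. Keeping (a) in (\ref{cond}) lowers the coupling to $x=\sqrt{15}-3\approx0.87$.

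The result holds order by order. We have not shown that the skeleton series can be summed, and the Gribov region enters only through the horizon condition. The exponent of the factorised Coulomb potential is protected, but the Coulomb form factor, which measures the deviation from factorisation, is not determined by our argument. Its ladder equation is known to have no solution for (\ref{ir}) \cite{ERSS}. Lattice calculations find $d\sim k^{-0.5}$ for the best gauge copy, with a strong dependence on the choice of copy \cite{BQRV}. By (\ref{main}), no order of vertex corrections moves the solution (\ref{ir}) towards that value. The next step would be to use the conformal symmetry in the equation for the Coulomb form factor beyond the ladder approximation.

\end{document}
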